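\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\GE}{\mathbb G}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\MI}{\mathcal{MI}^E}
\newcommand{\ue}{\mathfrak u^{\mathrm{geom}}}
\newcommand{\ee}{\mathfrak e}
\newcommand{\V}{\mathcal V}
\newcommand{\av}{\mathsf a}
\newcommand{\bv}{\mathsf b}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
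\newcommand{\To}{\longrightarrow}

\begin{document}
\title{Counting equivariant iterated Eisenstein integrals in every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the relations which cusp forms impose on iterated Eisenstein integrals of level one are asymptotically independent in every length. This gives an asymptotic formula, in every length $\ell$, for the size of the Tannaka group of real Eisenstein variations of mixed Hodge structure. Its density is the coefficient $c_\ell$ of $t^\ell$ in $(1-t+t^2/6)^{-1}$. We also find the order of growth of Brown's space of equivariant iterated Eisenstein integrals in every length, and show that its lower and upper densities lie between $(2/3)^\ell$ and $c_\ell$. That they equal $c_\ell$ remains conjectural.
\end{abstract}
\maketitle

\section{Introduction}

For even $k\geq4$, let $\GE_k$ be the Eisenstein series of weight $k$ for $\SL_2(\Z)$. An \emph{iterated Eisenstein integral} of length $\ell$ and weight $k_1+\dots+k_\ell$ is a regularised iterated integral
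\begin{equation}\label{itint}
\int_\tau^{i\infty}\tau_1^{j_1}\GE_{k_1}(\tau_1)d\tau_1\cdots\tau_\ell^{j_\ell}\GE_{k_\ell}(\tau_\ell)d\tau_\ell\ ,\qquad 0\leq j_i\leq k_i-2\ .
\end{equation}
The number of these of length $\ell$ and weight at most $K$ is
$$T_\ell(K)\sim\frac{K^{2\ell}}{2^\ell\,(2\ell)!}\ .$$
Brown \cite{BrII} completed certain linear combinations of the integrals \eqref{itint} to real analytic modular forms. The resulting space $\MI$ is governed by a Lie algebra $\ue$ of derivations of the free Lie algebra on two generators. Each cusp form gives infinitely many relations in $\ue$, called Pollack's relations \cite{Pollack,HM}, and each of these removes some combinations from $\MI$. The enumeration of $\MI$ in general length is left open in \cite{BrII}. Even to predict the answer one must know how Pollack's relations interact with one another, and this is what we determine, to leading order.

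For a Lie algebra $\mathfrak g$ graded by weight, let $I$ be the augmentation ideal of its enveloping algebra, and put
$$D_\ell(\mathfrak g;K)=\dim\,(I^\ell/I^{\ell+1})_{\text{weight}\leq K}\ .$$
By \cite[theorem 12.1 and \S11.3]{BrII}, $D_\ell(\ue;K)$ counts the modular forms in $\MI$ of length $\ell$ which are built from integrals of weight at most $K$. They are counted in all modular weights together, modulo lower length, and over the ring of single-valued multiple zeta values.

Let $\mathbb H$ be the first cohomology of the universal elliptic curve. A \emph{real Eisenstein variation} is an admissible variation of real mixed Hodge structure on $\mathcal M_{1,1}$ whose weight-graded pieces are sums of the $S^m\mathbb H(r)$. Let $\ee$ be the graded Lie algebra of the unipotent radical of the Tannaka group of these variations. We count its weights positively. Finally, define
$$\sum_{\ell\geq0}c_\ell\,t^\ell=\frac1{1-t+t^2/6}\ .$$

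\begin{thm}\label{main}
Fix $\ell\geq1$ and let $K\to\infty$.
\begin{enumerate}
\item (Independence of relations). Let $\mathfrak p$ be the Lie algebra with the same generators as $\ue$, subject only to the quadratic parts of Pollack's relations. Then
$$D_\ell(\mathfrak p;K)\sim c_\ell\,T_\ell(K)\ .$$
\item (Hodge theory). We have $D_\ell(\ee;K)\sim c_\ell\,T_\ell(K)$.
\item (Modular forms). The number $D_\ell(\ue;K)$ has exact order $K^{2\ell}$, and
$$\Big(\frac23\Big)^{\ell}\ \leq\ \liminf\frac{D_\ell(\ue;K)}{T_\ell(K)}\ \leq\ \limsup\frac{D_\ell(\ue;K)}{T_\ell(K)}\ \leq\ c_\ell\ .$$
\end{enumerate}
\end{thm}

Part (3) falls short of an asymptotic formula. The conjectures of Hain and Matsumoto, together with theorem \ref{main}, imply that its upper bound is sharp (remark \ref{remHM}). We do not prove this for $\ell\geq3$.

\subsection{Examples}
The first values are
$$c_1=1,\qquad c_2=\tfrac56,\qquad c_3=\tfrac23,\qquad c_4=\tfrac{19}{36},\qquad c_5=\tfrac5{12}\ .$$
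In general $c_\ell=\sqrt3\,(\lambda_+^{\ell+1}-\lambda_-^{\ell+1})$, where $\lambda_\pm=(3\pm\sqrt3)/6$ and $\lambda_+=0.788\ldots$. The value $c_2$ only reflects the fact that there are about $k/12$ cusp forms of weight $k$. From length five onwards, cusp forms exclude more than half of the space of integrals \eqref{itint}. The proportion which survives is positive in each length, but decays exponentially with the length.

\subsection{Comments}
\begin{itemize}
\item The Poincar\'e series of $\ue$ are computed in \cite{BrZeta} and \cite[\S12.4]{BrII} in degrees at most three in one of the two letters. The recent paper \cite{L3} also concerns length three. The quadratic parts of the relations were found by Pollack \cite{Pollack}. Hain and Matsumoto \cite{HM} lifted them to true relations using the period computations of \cite{MMV}, and we use their theorem.

\item In genus zero the corresponding problem is the conjecture of Broadhurst and Kreimer \cite{BK,BrDepth}, whose generating series has the same leading constants $c_\ell$. Enriquez and Lochak \cite{EL} isolated the independence of the relations as a Koszul property. See Goncharov \cite{Gon} for depth three and Tasaka \cite{Tasaka} for depth four. The idea of treating such questions through $\GL_n(\Z)$ is Goncharov's.
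\end{itemize}

\subsection{Method}
Pollack's relations correspond to polynomials $P$ in two vectors $u,v$ which satisfy
$$P(u,v)+P(v,w)+P(w,u)=0\qquad\text{when }u+v+w=0\ .$$
Suppose first that $u,v$ are complex numbers of modulus one. If $|u+v|<1$, the last two terms are small for most polynomials of high degree, and therefore so is the first. Since $P$ is even, it concentrates where the lines $\R u$ and $\R v$ make an angle greater than $60^\circ$. In the limit, the relations say that generators are lines in the plane, and that two lines commute if they make such an angle. No three lines commute pairwise, so the formula of Cartier and Foata \cite{CF} produces $1-t+t^2/6$. This is carried out in \S\ref{secttorus}.

For vectors $u=(x,y)$, this argument only works when the degree in $y$ is negligible compared with the degree in $x$. Almost all of $\ue$ lies outside that range. In \S\ref{sectpadic} we show that the ratio of the two degrees is irrelevant, by viewing matrices congruent to $1$ modulo $3$ as $3$-adic differential operators. The use of completed Ore domains to control ranks is borrowed from \cite{BLLS,AW,Fu}, and our zero estimate is a $3$-adic form of the method of multiplicities \cite{DKSS}. The lower bound in \S\ref{sectfree} is a reduction modulo $3$ in the spirit of Deligne \cite{Del}.

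\subsection{Further work}
One would like to close the gap in (3), and to know whether the spaces $Z_n$ below, which we show to be negligible, can be described exactly.

\section{Notations and background}

Vector spaces are over $\Q$, and we extend scalars when convenient. We write $d_k$ for the dimension of the space of cusp forms of weight $k$ for $\SL_2(\Z)$, and $V_m$ for the representation of $\SL_2$ of dimension $m+1$.

\subsection{Densities}
Let $u=(x,y)$. Let $\V\subset\Q[x,y]$ be the space of polynomials with $\varphi(-u)=\varphi(u)$, and let $\V_+$ be the subspace of those which vanish at $0$. A polynomial of degree $k-2$ is given weight $k$. Thus $\V_+^{\otimes n}$ has dimension $T_n(K)$ in weights $\leq K$. A graded subquotient $X$ of $\V^{\otimes n}$ has \emph{density} $\alpha$ if
$$\dim X_{\leq K}=(\alpha+o(1))\,T_n(K)\ .$$
It makes no difference here whether one truncates by weight or by degree. Densities multiply under tensor products, by the following lemma.

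\begin{lem}\label{lemconv}
Let $X,Y$ be $\N$-graded, with $\dim X_{\leq K}=(\alpha+o(1))K^p/p!$ and $\dim Y_{\leq K}=(\beta+o(1))K^q/q!$, where $p,q\geq1$. Then
$$\dim(X\otimes Y)_{\leq K}=(\alpha\beta+o(1))K^{p+q}/(p+q)!\ .$$
\end{lem}
\begin{proof}
On $[0,1]$ the measure $K^{-p}\sum_i(\dim X_i)\delta_{i/K}$ tends weakly to $\alpha s^{p-1}ds/(p-1)!$, and likewise for $Y$. Integrate the product over the triangle $s+s'\leq1$.
\end{proof}

\subsection{The three-term equation}
\begin{defn}
Let $W\subset\V\otimes\V$ be the space of solutions to
\begin{equation}\label{three}
P(u,v)+P(v,u)=0\ ,\qquad P(u,v)+P(v,w)+P(w,u)=0\ ,
\end{equation}
where $w=-u-v$. Let $A=\bigoplus A_n$ be the tensor algebra on $\V$ modulo the two-sided ideal generated by $W$. For $n\geq2$, define $Z_n$ by the exact sequence
\begin{equation}\label{koszul}
0\To Z_n\To A_{n-2}\otimes W\To A_{n-1}\otimes\V\To A_n\To0\ .
\end{equation}
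\end{defn}

\begin{lem}\label{lemW}
We have $\dim W_{\leq K}\leq\sum(k-1)(d_k+1)$, where the sum is over even $k\geq2$ and $j\geq0$ with $k+2+2j\leq K$.
\end{lem}
\begin{proof}
Let $\GL_2(\Z)$ act on the pair $(u,v)$. By Cauchy's formula, $\Q[u,v]$ is the sum over $k\geq2$ and $j\geq0$ of $k-1$ copies of $V_{k-2}\otimes\det^j$, placed in weight $k+2+2j$. Only even $k$ contribute to $W$. In such a copy, evenness in $u$ and $v$ and the equations \eqref{three} define the period polynomials of weight $k$ of one parity. By the Eichler--Shimura theorem \cite[\S1]{KZ}, these form a space of dimension at most $d_k+1$.
\end{proof}

Since $d_k=k/12+O(1)$, summing over the same range gives
\begin{equation}\label{sixth}
\sum(k-1)(d_k+1)\ \sim\ \sum(k-1)\,d_k\ \sim\ \frac{K^4}{576}\ \sim\ \frac16\,T_2(K)\ .
\end{equation}

\subsection{General coefficients}\label{sectcoeff}
The group $\Gamma=\GL_n(\Z)$ acts on functions of $(u_1,\dots,u_n)$ by linear substitution. Evenness in each variable, and the equations \eqref{three} in the variables $u_i,u_{i+1}$, are expressed by elements of $\Q[\Gamma]$. They therefore make sense in any $\Gamma$-module $M$. Let $E(M)$ be the invariants of the diagonal matrices, and let $W_i(M)\subset E(M)$ be the solutions of these equations, for $1\leq i<n$. Put
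$$Z(M)=\frac{W_{n-1}\cap(W_1+\dots+W_{n-2})}{W_{n-1}\cap(W_1+\dots+W_{n-3})}\ ,\qquad\text{where }W_i=W_i(M)\ .$$
For $M=\Q[u_1,\dots,u_n]$ we recover $E/\sum W_i=A_n$ and $Z(M)=Z_n$. The functor $Z$ commutes with direct sums.

\begin{lem}\label{lemkernels}
There are finitely many matrices $a_j$ over $\Q[\Gamma]$ and signs $\epsilon_j$ such that $\dim Z(M)=\sum_j\epsilon_j\dim\ker(a_j|M)$ for every finite-dimensional $M$.
\end{lem}
\begin{proof}
For a set of indices $J$, let $S_J$ be the space of families $(w_i)_{i\in J}$ with $w_i\in W_i$ and $\sum w_i=0$. It is the kernel of a matrix over $\Q[\Gamma]$. If $n-1\notin J$, then $W_{n-1}\cap\sum_{i\in J}W_i$ has dimension $\dim S_{J\cup\{n-1\}}-\dim S_J$.
\end{proof}

\section{Geometric derivations and polynomials}\label{sectder}

\subsection{Symbols}
Let $L$ be the free Lie algebra on $\av,\bv$, and let $\Theta=[\av,\bv]$. Put $L^1=[L,L]$ and $L^{r+1}=[L^1,L^r]$. The Lie algebra $L^1$ is free on the elements $\ad(\av)^i\ad(\bv)^j\Theta$, which we denote by $x^iy^j$. Hence $\gr\,L^1=\bigoplus L^r/L^{r+1}$ is the free Lie algebra on $\Q[u]$, and embeds in the tensor algebra
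$$\mathcal P=\bigoplus_{r\geq0}\Q[u_1,\dots,u_r]\ .$$
The operators $\ad(\av)$ and $\ad(\bv)$ become multiplication by $\sum x_i$ and $\sum y_i$. In particular they are injective on $\gr\,L^1$.

Let $\mathfrak d$ be the Lie algebra of derivations $\delta$ of $L$ with $\delta(\Theta)=0$ and $\delta(L)\subset L^1$. If $\alpha,\beta\in\Q[u]$ are the classes of $\delta(\av),\delta(\bv)$, then $\delta(\Theta)=0$ gives $y\alpha=x\beta$. Thus $\alpha=x\varphi$ and $\beta=y\varphi$ for a unique polynomial $\varphi$, which we call the \emph{symbol} of $\delta$.

The Lie algebra $\ue\subset\mathfrak d$ is generated by one copy of $V_{k-2}$ in each even weight $k\geq4$. This copy contains a derivation $\varepsilon_k^\vee$ with $\varepsilon^\vee_k(\av)=\ad(\av)^k\bv$, see \cite[\S5]{BrII}. Its symbol is $x^{k-2}$. The symbol is $\SL_2$-equivariant, so it identifies the space of generators of $\ue$ with $\V_+$.

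For $\varphi\in\Q[u]$, let $t_\varphi$ be the derivation of $\mathcal P$ which sends $g\in\Q[u]$ to
$$(\varphi(u_1)-\varphi(u_2))\,g(u_1+u_2)\ .$$
Writing $u_i=p_i-p_{i-1}$, we regard elements of $\mathcal P$ as functions of points $p_i$ in the plane. Then
\begin{equation}\label{taction}
(t_\varphi g)(p_0,\dots,p_{r+1})=\sum_{i=1}^r\big(\varphi(p_i-p_{i-1})-\varphi(p_{i+1}-p_i)\big)\,g(p_0,\dots,\widehat{p_i},\dots,p_{r+1})\ .
\end{equation}
We also write $\Theta$ for the constant polynomial $1$ in $\Q[u_1]$.

\begin{lem}\label{lemsymbol}
Let $\mathfrak g\to\mathfrak d$ be a homomorphism, and let $\gr\,\mathfrak g$ be the graded Lie algebra of the lower central series of $\mathfrak g$. Then $\gr\,\mathfrak g$ acts on $\mathcal P$ by derivations, in such a way that an element of $\gr^1\mathfrak g$ with symbol $\varphi$ acts by $t_\varphi$.
\end{lem}
\begin{proof}
For $r\geq1$, let $\mathfrak D^r$ be the space of derivations of $L$ with image in $L^{r+1}$. They map $L^s$ to $L^{s+r}$, and $[\mathfrak D^r,\mathfrak D^s]\subset\mathfrak D^{r+s}$. An element of $\mathfrak D^r$ induces a derivation of degree $r$ of $\gr\,L^1$, and hence of $\mathcal P$, which commutes with $\ad(\av)$ and $\ad(\bv)$. If $h\in L^1$ and $\ad(h)\in\mathfrak D^r$, then $h\in L^{r+1}$ by the injectivity of $\ad(\av)$, and the induced derivation is zero. So if we filter the image of $\mathfrak D^1$ in $\mathrm{Der}(L)/\ad(L^1)$ by the images of the $\mathfrak D^r$, the associated graded Lie algebra acts on $\mathcal P$.

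Let $\delta\in\mathfrak d$ have symbol $\varphi$, and let $h\in L^1$ lift $\varphi$. Then $\delta+\ad(h)$ lies in $\mathfrak D^1$ and sends $\Theta$ to $[h,\Theta]$, so it induces $t_\varphi$. Thus $\mathfrak g$ maps to this filtered Lie algebra, and we pass to the associated graded.
\end{proof}

Recall that the enveloping algebra of $\gr\,\mathfrak g$ is $\bigoplus I^\ell/I^{\ell+1}$, so the latter acts on $\mathcal P$.

\begin{lem}\label{lemthree}
Let $P=\sum\varphi\otimes\psi\in\V_+\otimes\V_+$ be antisymmetric, and suppose that $\sum t_\varphi t_\psi=0$. Then $P\in W$.
\end{lem}
\begin{proof}
Evaluate $\sum t_\varphi t_\psi\Theta$ at the points $(0,u,u+v,u+v)$ using \eqref{taction}. This gives $P(u,u+v)-P(v,u+v)+P(v,u)-P(v,v)=0$. By antisymmetry and evenness, this is \eqref{three}.
\end{proof}

\subsection{Pollack's relations}
We use the following consequence of \cite[theorem 25.1]{HM}. For even $k\geq4$ and $j\geq0$, there are $d_k$ copies of $V_{k-2}$ of relations in $\ue$ of weight $k+2+2j$, whose quadratic parts are linearly independent. (The integer $j+2$ is called the degree in \cite{HM}.) Let $R\subset\Lambda^2\V_+$ be the span of all these quadratic parts. By definition, $\mathfrak p$ is the free Lie algebra on $\V_+$ modulo $R$, and it surjects onto $\gr\,\ue$.

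\begin{cor}\label{corR}
We have $R\subset W$. Both spaces have density $1/6$.
\end{cor}
\begin{proof}
The inclusion follows from lemmas \ref{lemsymbol} and \ref{lemthree}. Now apply lemma \ref{lemW} and \eqref{sixth}.
\end{proof}

\section{The three-term equation on the unit torus}\label{secttorus}

Fix $n\geq2$ and a non-zero finite-dimensional complex representation $N$ of $\Gamma=\GL_n(\Z)$. In this section we put
$$M_K=\C[x_1,\dots,x_n]_{\deg\leq K}\otimes N\ ,\qquad m_K=\dim M_K\ .$$

\begin{thm}\label{thmtorus}
As $K\to\infty$, we have $\dim W_i(M_K)\sim2^{-n}m_K/6$ for each $i$, and
$$\dim\Big(E(M_K)\Big/\sum_iW_i(M_K)\Big)\ \leq\ (c_n+o(1))\,2^{-n}m_K\ .$$
\end{thm}

\subsection{Commuting lines}
Let $\TT^n$ be the torus $|x_1|=\dots=|x_n|=1$, with its Haar probability measure. Say that $x_i$ and $x_j$ \emph{commute} if $|x_i+x_j|>1$ and $|x_i-x_j|>1$. This means that the lines they span make an angle greater than $60^\circ$, and has probability $1/3$. No three coordinates commute pairwise.

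Call two orderings of $x_1,\dots,x_n$ equivalent if they are related by successive exchanges of commuting neighbours. Let $\kappa(x)$ be the size of the class of $x=(x_1,\dots,x_n)$.

\begin{lem}\label{lemCF}
We have $\int_{\TT^n}\kappa(x)^{-1}dx=c_n$.
\end{lem}
\begin{proof}
Let $a(X)$ be the number of classes of orderings of $X=\{x_1,\dots,x_n\}$. By symmetry, the integral is $b_n=\frac1{n!}\int a(X)\,dx$. The letters which can come first in a given class commute pairwise, so there are one or two of them. The classes in which $x_i$ can come first correspond to the classes of $X\setminus\{x_i\}$, and similarly for a commuting pair. Therefore, as in \cite{CF},
$$a(X)=\sum_ia(X\setminus\{x_i\})-\sum_{\substack{i<j\\x_i,x_j\text{ commute}}}a(X\setminus\{x_i,x_j\})\ .$$
Integrating gives $b_n=b_{n-1}-b_{n-2}/6$, with $b_0=b_1=1$.
\end{proof}

\subsection{Traces}
\begin{lem}\label{lemlowerW}
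We have $\dim W_i(M_K)\geq(\frac16-o(1))\,2^{-n}m_K$.
\end{lem}
\begin{proof}
Let $g\neq1$ in $\Gamma$ have finite order. Its trace on polynomials of degree $\leq K$ is the coefficient of $t^K$ in $(1-t)^{-1}\det(1-tg)^{-1}$, which is $O(K^{n-1})$. So for a finite subgroup $G\subset\Gamma$, each character $G\to\{\pm1\}$ occurs in $M_K$ with multiplicity $\sim m_K/|G|$.

The elements of $E(M_K)$ which satisfy the first equation of \eqref{three} form such an isotypic space, for a group of order $2^{n+1}$. For these elements, the left side of the second equation is alternating in $u,v,w$. It is also invariant under their simultaneous negation, and under the other $n-2$ changes of sign. It therefore lies in an isotypic space for a group of order $3\cdot2^n$. Finally, $\frac12-\frac13=\frac16$.
\end{proof}

Choose an inner product on $N$ which is invariant under signed permutations. These then act unitarily on $\mathcal H=L^2(\TT^n)\otimes N$, by $(\sigma F)(x)=\sigma\cdot F(x\sigma)$. Let $\Pi$ be the orthogonal projection of $\mathcal H$ onto $M_K$. Functions on $\TT^n$ act on $\mathcal H$ by multiplication.

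\begin{lem}\label{lemtrace}
Let $h$ be bounded and measurable, and let $\sigma$ be a signed permutation. Then $\tr(h\sigma\Pi)$ equals $m_K\int h$ if $\sigma=1$, and is $o(m_K)$ otherwise.
\end{lem}
\begin{proof}
The trace is $\tr(\sigma|N)\sum_{|\alpha|\leq K}\langle h\cdot\sigma x^\alpha,x^\alpha\rangle$. This settles the case $\sigma=1$, and bounds the trace by $m_K\|h\|_{L^1}$ in general. By approximation we may therefore take $h=x^\gamma$ with $\gamma\in\Z^n$. If $\sigma$ permutes the variables non-trivially, the non-zero terms have $\alpha$ in a proper affine subspace. If $\sigma\neq1$ is diagonal, the sum vanishes unless $\gamma=0$, and then it is the trace of $\sigma$ on polynomials of degree $\leq K$. In both cases it is $O(K^{n-1})$.
\end{proof}

\subsection{Concentration}
Let $e$ be the average of the $2^n$ changes of sign, and let $s_i$ be the transposition $(i,i+1)$. Let $\Omega_i\subset\TT^n$ be the set where $x_i$ and $x_{i+1}$ commute. The operator
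$$Q_i=1_{\Omega_i}\,\frac{1-s_i}2\,e$$
is a product of three commuting orthogonal projections, and does not depend on $K$. Let $P_i$ be the orthogonal projection of $\mathcal H$ onto $W_i(M_K)$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{prop}\label{propconc}
We have $\|P_i-Q_i\Pi\|_2^2=o(m_K)$, and $\tr\,P_i\sim2^{-n}m_K/6$.
\end{prop}
\begin{proof}
Fix $0<\rho<1$, and let $B_\pm\subset\TT^n$ be the set where $|x_i\pm x_{i+1}|\leq\rho$. Put $w=-x_i-x_{i+1}$. By \eqref{three}, every $F\in W_i(M_K)$ satisfies
$$F(x)=-g_1F(\dots,x_{i+1},w,\dots)-g_2F(\dots,w,x_i,\dots)\ ,$$
where $g_1,g_2$ are fixed automorphisms of $N$. The right side, multiplied by $1_{B_+}$, defines a linear map $T:M_K\to\mathcal H$. For a unit vector $\nu\in N$, the norm of $T(x^\alpha\otimes\nu)$ is $O(\rho^{\alpha_i}+\rho^{\alpha_{i+1}})$. Summing over an orthonormal basis of $M_K$ gives
$$\|1_{B_+}P_i\|_2^2\ \leq\ \|T\|_2^2\ =\ O_\rho(K^{n-1})\ .$$
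The same holds for $B_-$, by a change of sign. Let $B$ be the complement of $\Omega_i\cup B_+\cup B_-$. Then $\|1_BP_i\|_2^2\leq\|1_B\Pi\|_2^2=\mathrm{vol}(B)\,m_K$, and $\mathrm{vol}(B)\to0$ as $\rho\to1$. Since $Q_iP_i=1_{\Omega_i}P_i$, we deduce that
$$\|(1-Q_i)P_i\|_2^2=o(m_K)\ .$$
Equivalently, $\tr(Q_iP_i)=\tr\,P_i+o(m_K)$. As $\Pi P_i=P_i$, it follows that
$$0\ \leq\ \|P_i-Q_i\Pi\|_2^2\ =\ \tr\,P_i+\tr(Q_i\Pi)-2\,\tr(Q_iP_i)\ =\ \tr(Q_i\Pi)-\tr\,P_i+o(m_K)\ .$$
By lemma \ref{lemtrace}, $\tr(Q_i\Pi)\sim\frac13\cdot\frac12\cdot2^{-n}m_K$. Both statements now follow from lemma \ref{lemlowerW}.
\end{proof}

\subsection{Proof of theorem \ref{thmtorus}}
Only the inequality remains. Consider the operators $\sum_\sigma h_\sigma\sigma$, where $\sigma$ runs over the signed permutations and $h_\sigma(x)$ depends only on which coordinates of $x$ commute. They form a finite-dimensional algebra, closed under adjoints, which contains $Q=\sum Q_i$. So $Q$ has finite spectrum.

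Let $Q_0$ be the orthogonal projection onto the kernel of $Q$ in $e\mathcal H$. Then $e-Q_0=Q'Q$ for some bounded operator $Q'$, independent of $K$. This kernel consists of the $F\in e\mathcal H$ with $s_iF=F$ on $\Omega_i$ for all $i$. Hence $Q_0$ is obtained by averaging over equivalent orderings:
$$(Q_0F)(x)=\frac1{\kappa(x)}\sum_{x\sigma\sim x}(\sigma eF)(x)\ ,$$
where $\sigma$ runs over permutations. The coefficient of the identity element in $Q_0$ is $2^{-n}\kappa^{-1}$. By lemmas \ref{lemtrace} and \ref{lemCF},
$$\|Q_0\Pi\|_2^2=\tr(Q_0\Pi)=(c_n+o(1))\,2^{-n}m_K\ .$$

Let $Y$ be the orthogonal complement of $\sum W_i(M_K)$ in $E(M_K)$, with projection $P_Y$. Since $P_iP_Y=0$, we have $Q_iP_Y=(Q_i\Pi-P_i)P_Y$. Proposition \ref{propconc} gives $\|(e-Q_0)P_Y\|_2^2=\|Q'QP_Y\|_2^2=o(m_K)$. Therefore
$$\dim Y=\|Q_0P_Y\|_2^2+\|(e-Q_0)P_Y\|_2^2\ \leq\ \|Q_0\Pi\|_2^2+o(m_K)\ ,$$
which completes the proof. \qed

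\subsection{Bounded degree in $y$}
Let $M_{K,m}\subset\Q[u_1,\dots,u_n]$ be the space of polynomials of total degree $\leq K$ in the $x_i$ and $\leq m$ in the $y_i$. Let $\Gamma'$ be the kernel of $\Gamma\to\GL_n(\F_3)$.

\begin{cor}\label{corthin}
For fixed $n$ and $m$, we have $\dim Z(M_{K,m}\otimes\Q[\Gamma/\Gamma'])=o(K^n)$.
\end{cor}
\begin{proof}
Fix an integer $d\geq n$, and let $\mathcal F$ be the space of functions $\F_3^d\to\Q$. Regard $\Q[x,y]\otimes\mathcal F$ as a space of functions on the abelian group $\Q^2\times\F_3^d$. Let $\V'$ be its even part, and define $W'$, $A'_r$ and $Z'_r$ by \eqref{three} and \eqref{koszul}. All these spaces are graded by the degrees in $x$ and in $y$.

Let $N_{r,q}$ be the part of $(\Q[y]\otimes\mathcal F)^{\otimes r}$ of degree $q$. Say that a bigraded subquotient of $\V'^{\otimes r}$ has \emph{$x$-density} $\alpha$ if, for every fixed $q$, its part of $y$-degree $q$ and $x$-degree $\leq K$ has dimension
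$$(\alpha+o(1))\,2^{-r}\dim N_{r,q}\cdot K^r/r!\ .$$
By lemma \ref{lemconv}, $x$-densities multiply under tensor products. Clearly $\V'$ has $x$-density $1$. Theorem \ref{thmtorus}, with $N=N_{r,q}$, shows that $W'$ has $x$-density $1/6$, and that $A'_r$ has upper $x$-density at most $c_r$.

Suppose inductively that $A'_{r-1}$ and $A'_{r-2}$ have $x$-densities $c_{r-1}$ and $c_{r-2}$. By \eqref{koszul}, the difference between the normalised dimensions of $A'_r$ and $Z'_r$ tends to $c_{r-1}-c_{r-2}/6=c_r$. So $A'_r$ has $x$-density $c_r$, and $Z'_r$ has $x$-density $0$.

Finally, $\Gamma/\Gamma'$ has a free orbit on $(\F_3^d)^n$, so $\Q[\Gamma/\Gamma']$ is a direct summand of $\mathcal F^{\otimes n}$. The space in the statement is thus a direct summand of the part of $Z'_n$ of $x$-degree $\leq K$ and $y$-degree $\leq m$.
\end{proof}

\section{A $3$-adic comparison theorem}\label{sectpadic}

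Write $z=(x_1,\dots,x_n,y_1,\dots,y_n)$. The \emph{bidegree} of a monomial $z^\alpha$ is the pair of its total degrees in the $x_i$ and in the $y_i$. For $F\subset\N^{2n}$, let $M_F$ be the span of the $z^\alpha$ with $\alpha\in F$.

\begin{defn}
A sequence of non-empty finite sets $F_j\subset\N^{2n}$ is \emph{admissible} if each $F_j$ is a union of full bidegrees, and if $|F_j\setminus(F_j+\theta)|=o(|F_j|)$ for every fixed $\theta\in\N^{2n}$.
\end{defn}

The spaces $M_{F_j}$ are then $\Gamma$-modules. One example is given by the polynomials of total degree $\leq K$, as $K\to\infty$. Another is given by the $M_{K,m}$, when $K$ and $m$ both tend to infinity, at any relative rate.

\begin{thm}\label{thmpadic}
For every matrix $a$ over $\Q[\Gamma']$ there is an integer $\nu(a)$ such that, for every admissible sequence,
$$\dim\ker(a|M_{F_j})=(\nu(a)+o(1))\,|F_j|\ .$$
\end{thm}

\subsection{Differential operators}
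Extend scalars to $\Q_3$. Let $\mathcal A$ be the ring of series
$$P=\sum c_{\alpha\beta}\,z^\alpha\partial^\beta\ ,\qquad c_{\alpha\beta}\in\Z_3\ ,\quad c_{\alpha\beta}\to0\ ,$$
in which $\alpha$ and $\beta$ have the same bidegree. It acts on each $M_{F_j}$.

The ring $\mathcal A/3\mathcal A$ is filtered by the order in $\partial$. Its associated graded ring is the subring of a polynomial ring $\F_3[x_i,y_i,\xi_i,\eta_i]$ generated by the $x_i\xi_j$ and $y_i\eta_j$, which is a Noetherian domain. Since $\mathcal A$ is $3$-adically complete and torsion-free, it is itself a left and right Noetherian domain. In particular it satisfies both Ore conditions.

An element of $\Gamma'$ acts by a substitution $z\mapsto z+3Xz$, where the integer matrix $X$ preserves the bidegree. By Taylor's formula it acts as
$$\sum_\beta\frac{3^{|\beta|}}{\beta!}(Xz)^\beta\partial^\beta\ .$$
This series lies in $\mathcal A$, because $\beta!$ has $3$-adic valuation at most $|\beta|/2$.

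\subsection{A zero estimate}
Let $\Z_3\langle\theta\rangle$ be the ring of power series in $\theta_1,\dots,\theta_{2n}$ with coefficients in $\Z_3$ tending to zero. A bar denotes reduction modulo $3$.

\begin{lem}\label{lemzero}
Let $\Delta\in\Z_3\langle\theta\rangle$ with $\overline\Delta\neq0$. If $\Delta$ vanishes to order at least $\mu$ at every point of $\{0,\dots,B-1\}^{2n}$, then $\deg\overline\Delta\geq B\mu$.
\end{lem}
\begin{proof}
Put $q_k=\theta_k(\theta_k-1)\cdots(\theta_k-B+1)$. Consider the products $\theta^iq^j$, where $i,j$ are multi-indices with $0\leq i_k<B$. They are monic, with leading monomials $\theta^{i+Bj}$, so they form a topological basis of $\Z_3\langle\theta\rangle$. Write $\Delta=\sum_jr_jq^j$, where $r_j$ has degree $<B$ in each variable.

Choose $j$ with $r_j\neq0$ and $|j|$ minimal. Then $r_j$ is non-zero at some point of the grid. The $q_k$ are local coordinates at that point, so $\Delta$ vanishes there to order exactly $|j|$. Hence only terms with $|j|\geq\mu$ occur. Thus $\overline\Delta$ is a non-trivial combination of polynomials with distinct leading monomials, all of degree at least $B\mu$.
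\end{proof}

\begin{prop}\label{propinj}
If $P\in\mathcal A$ is non-zero, then $\dim\ker(P|M_{F_j})=o(|F_j|)$ for every admissible sequence.
\end{prop}
\begin{proof}
After dividing by a power of $3$, we may assume that $\overline P\neq0$. For $\theta\in\N^{2n}$ we have
$$Pz^\theta=\sum_{\gamma\in\Z^{2n}}p_\gamma(\theta)\,z^{\theta+\gamma}\ ,\qquad p_\gamma(\theta)=\sum_{\alpha-\beta=\gamma}c_{\alpha\beta}\,(\theta)_\beta\ \in\ \Z_3\langle\theta\rangle\ ,$$
where $(\theta)_\beta$ is a product of falling factorials. These products are linearly independent modulo $3$. So the polynomials $\overline{p_\gamma}$ are not all zero, and only finitely many are non-zero. Let $D$ bound their degrees, and let $\gamma_0$ be the lexicographically largest $\gamma$ with $\overline{p_\gamma}\neq0$.

Put $F=F_j$, and consider the square matrix
$$C(\theta)=\big(p_{\alpha-\beta+\gamma_0}(\beta+\theta)\big)_{\alpha,\beta\in F}\ .$$
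Modulo $3$ it is triangular, with diagonal entries $\overline{p_{\gamma_0}}(\beta+\theta)$. Its determinant $\Delta$ therefore satisfies $\overline\Delta\neq0$ and $\deg\overline\Delta\leq D|F|$.

Let $r=\dim\ker(P|M_F)$. Fix $B\geq1$, and let $s$ be the maximum of $|F\setminus(F+\theta)|$ over $\theta\in\{0,\dots,B-1\}^{2n}$. For each such $\theta$, the elements of $\ker(P|M_F)$ whose exponents all lie in $F+\theta$ form a space of dimension at least $r-s$. Write one of them as $f=\sum_{\beta\in F}f_\beta z^{\beta+\theta}$. The coefficient of $z^{\alpha+\theta+\gamma_0}$ in $Pf$ is the entry of $C(\theta)(f_\beta)$ with index $\alpha$. So $C(\theta)$ has corank at least $r-s$, and $\Delta$ vanishes at $\theta$ to at least this order. By lemma \ref{lemzero},
$$r\ \leq\ s+D|F|/B\ .$$
For fixed $B$ we have $s=o(|F|)$. Since $B$ is arbitrary, the result follows.
\end{proof}

\subsection{Proof of theorem \ref{thmpadic}}
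After clearing denominators, $a$ acts as a matrix over $\mathcal A$. Elementary row and column operations do not change its rank on $M_{F_j}$. By proposition \ref{propinj}, the rank changes by $o(|F_j|)$ if we multiply a row on the left, or a column on the right, by a non-zero element of $\mathcal A$. By the Ore conditions, finitely many of these operations bring $a$ to diagonal form. They do not depend on the sequence $F_j$. Applying proposition \ref{propinj} once more, we may take $\nu(a)$ to be the number of zero columns of the diagonal form. \qed

\section{Independence of the relations}

\begin{thm}\label{thmA}
For every $n\geq2$, the space $Z_n$ has density $0$, and $A_n$ has density $c_n$.
\end{thm}
\begin{proof}
For any $\Gamma$-module $M$ we have $M\otimes\Q[\Gamma/\Gamma']\cong\Q[\Gamma]\otimes_{\Q[\Gamma']}M$. A matrix over $\Q[\Gamma]$ acts on this module as a larger matrix over $\Q[\Gamma']$ acts on $M$, and the larger matrix does not depend on $M$. By lemma \ref{lemkernels} and theorem \ref{thmpadic}, the ratio
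$$\dim Z(M_{F_j}\otimes\Q[\Gamma/\Gamma'])\,/\,|F_j|$$
has a limit, which is the same for all admissible sequences.

By corollary \ref{corthin}, for each $m\geq1$ we can choose $K_m\geq m$ such that this ratio is less than $1/m$ for $M_{K_m,m}$. These spaces form an admissible sequence, so the limit is zero. Now apply this to the polynomials of total degree $\leq K$. Since $M$ is a direct summand of $M\otimes\Q[\Gamma/\Gamma']$, we find that $Z_n$ has density $0$.

The second statement follows by induction from \eqref{koszul}, since $W$ has density $1/6$ and $c_n=c_{n-1}-c_{n-2}/6$.
\end{proof}

\begin{cor}\label{corany}
Let $R'\subset\V_+\otimes\V_+$ be a graded subspace such that $(R'+W)/(R'\cap W)$ has density $0$. Then the tensor algebra on $\V_+$ modulo $R'$ has density $c_n$ in each length $n$.
\end{cor}
\begin{proof}
By lemma \ref{lemconv}, the ideals generated by $R'\cap W$ and by $R'+W$ in the tensor algebra on $\V$ differ by a space of density $0$ in each length. The words which contain the letter $1\in\V$ also have density $0$.
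\end{proof}

By corollary \ref{corR} this applies to $R'=R$, which proves theorem \ref{main} (1). Since $\mathfrak p$ surjects onto $\gr\,\ue$, it also proves the upper bound in (3).

\section{A free subalgebra}\label{sectfree}

For $i,j\geq0$, let $h$ be the element of $\{j+1,j+2\}$ which has the parity of $i$, and define
$$\varphi_{j,i}(x,y)=3^{-j}\,x^h(x^2-1)^j\,y^i\ \in\ \V_+\ .$$
Its homogeneous components have weight at most $3j+i+4$. Both of the following polynomials lie in $\Z[s,y]$, and satisfy
\begin{equation}\label{mod3}
\varphi_{j,i}(3s,y)\equiv0\ ,\qquad\varphi_{j,i}(1+3s,y)\equiv(2s)^jy^i\pmod3\ .
\end{equation}

\begin{prop}
The words of length $\ell$ in the $\varphi_{j,i}$ are linearly independent in the enveloping algebra of $\gr\,\ue$.
\end{prop}
\begin{proof}
Let $\varphi_1\cdots\varphi_\ell$ be such a word. By lemma \ref{lemsymbol}, it is enough to show that the polynomials $t_{\varphi_1}\cdots t_{\varphi_\ell}\Theta$ are independent. Evaluate them at
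$$p_0=0\ ,\qquad p_k=(1+3s_k,y_k)\quad\text{for }1\leq k\leq\ell+1\ ,$$
where $s_k,y_k$ are indeterminates. By \eqref{mod3}, every factor which arises from \eqref{taction} has integer coefficients, and vanishes modulo $3$ unless it involves $p_0$. At each step, therefore, only the deletion of the neighbour of $p_0$ contributes, and
$$t_{\varphi_1}\cdots t_{\varphi_\ell}\Theta\ \equiv\ \varphi_1(p_1)\cdots\varphi_\ell(p_\ell)\pmod3\ .$$
Up to sign, the right side is a monomial which determines the word. So these polynomials are independent modulo $3$, and hence over $\Q$.
\end{proof}

Thus $D_\ell(\ue;K)$ is at least the number of solutions of $\sum_{k=1}^\ell(3j_k+i_k+4)\leq K$ in non-negative integers. This number is asymptotic to $K^{2\ell}/(3^\ell(2\ell)!)$, and hence to $(2/3)^\ell\,T_\ell(K)$. This completes the proof of theorem \ref{main} (3).

\section{Real Eisenstein variations}

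\subsection{Geometric background*}
We need three facts. Here $H^i_{\mathcal D}$ denotes the real Deligne cohomology of $\mathcal M_{1,1}$.

\smallskip
(a) Real Eisenstein variations are closed under extension. By Hain \cite{Hain}, the natural map from $\mathrm{Ext}^i(\R,S^m\mathbb H(r))$, computed in their category, to $H^i_{\mathcal D}(S^m\mathbb H(r))$ is bijective for $i=1$ and injective for $i=2$. It is compatible with products. The group $H^1_{\mathcal D}$ is a line if $m=0$ and $r\geq1$, or if $(m,r)=(k-2,k-1)$ with $k\geq4$ even, and vanishes otherwise. The group $H^2_{\mathcal D}$ is a subquotient of $H^1(\SL_2(\Z),V_m\otimes\C)$, so has dimension $O(m+1)$. See \cite[part 2]{HM}.

\smallskip
(b) For even $k\geq4$ and $j\geq0$, cup products of the Eisenstein classes in (a) span a subspace of dimension at least $d_k$ in $H^2_{\mathcal D}(S^{k-2}\mathbb H(k+j))$. This is the consequence of Brown's period computations \cite{MMV} from which \cite[theorem 25.1]{HM} is deduced.

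\smallskip
(c) The unipotent fundamental group of the punctured elliptic curve gives a homomorphism $\ee\to\mathfrak d\otimes\R$. It maps the generators which are dual to the Eisenstein classes isomorphically onto the generators of $\ue\otimes\R$. See \cite[part 3]{HM}.

\subsection{Proof of theorem \ref{main} (2)}\label{sectproof2}
All dimensions are taken over $\R$, in weights $\leq K$. By (a) and (c), the Lie algebra $\ee$ has a minimal presentation with generators $\V_+\oplus X$, where each $\varphi\in\V_+$ has symbol $\varphi$, and $X$ has one basis element in each positive even weight. Thus $\dim X=O(K)$. Words of length $\ell$ which involve $X$ span a space of dimension $O(K^{2\ell-1})$. This settles the case $\ell=1$, so let $\ell\geq2$.

The graded space $\mathcal R$ of relations lies in lengths $\geq2$. It involves $O(K^2)$ pairs $(m,r)$, all with $m\leq K$. By (a), each pair contributes $O((m+1)^2)$ to its dimension. Hence
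$$\dim\mathcal R=O(K^4)\ .$$
Let $\mathcal R_2$ be the space of quadratic parts of these relations. Let $R'=\mathcal R_2\cap\Lambda^2\V_+$, and let $R''$ be the projection of $\mathcal R_2$ to $\Lambda^2\V_+$. Then $\dim R''/R'=O(K^3)$. By (c) and lemmas \ref{lemsymbol} and \ref{lemthree}, we have $R'\subset W$. The map which takes a relation to its quadratic part is dual to the cup product. So (b) and \eqref{sixth} show that $R''$ has lower density at least $1/6$. It follows that corollary \ref{corany} applies to both $R'$ and $R''$.

The relations $R'$ hold in $\gr\,\ee$. Therefore $D_\ell(\ee;K)\leq(c_\ell+o(1))\,T_\ell(K)$.

For the converse, let $\pi$ be the linear projection from the tensor algebra on $\V_+\oplus X$ onto $\V_+^{\otimes\ell}$. Let $J$ be the ideal generated by $\mathcal R$. Since $\pi$ kills words of length greater than $\ell$, the space $U(\ee)/I^{\ell+1}$ surjects onto $\V_+^{\otimes\ell}/\pi(J)$. The space $\pi(J)$ is spanned by the elements $\pi(w\rho w')$, where $\rho\in\mathcal R$ and $w,w'$ are words in $\V_+$ of total length at most $\ell-2$. Those of total length exactly $\ell-2$ lie in the ideal generated by $R''$. The others span a space of dimension $O(K^{4+2(\ell-3)})$. Hence
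$$\dim U(\ee)/I^{\ell+1}\ \geq\ (c_\ell-o(1))\,T_\ell(K)\ .$$
Since $\dim U(\ee)/I^\ell=O(K^{2\ell-2})$, the same bound holds for $D_\ell(\ee;K)$. \qed

\begin{rem}\label{remHM}
Hain and Matsumoto conjecture that their relations give a presentation of the Lie algebra of universal mixed elliptic motives. There are $O(K^4)$ of these relations in weights $\leq K$. So, under this conjecture, the argument of \S\ref{sectproof2} shows that the words of length $\ell$ in the Eisenstein generators span a space of density $c_\ell$ modulo longer words. If the geometric part of that Lie algebra is moreover isomorphic to $\ue$, as is expected in \cite{BrII}, it follows that $D_\ell(\ue;K)\sim c_\ell\,T_\ell(K)$.
\end{rem}

\end{document}
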